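\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\RR}{\overline{\mathbb R}}
\newcommand{\NNN}{\mathcal N}
\newcommand{\XXX}{\mathcal X}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\id}{\mathrm{id}}

\title[Density of hyperbolicity of real Newton maps]
{A short proof of the density of hyperbolicity of real Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Gao's theorem that hyperbolic maps are dense among the
real Newton maps of degree $d\geq3$ whose free critical points are real. Apart
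from textbook results, we use only the quasisymmetric rigidity of real analytic
circle maps. An open--closed argument takes the place of Newton graphs,
renormalization, the rigidity theorem for Newton maps and the absence of
invariant line fields.

\vspace{0.1cm}
\noindent{\bf AMS(2020) Subject Classification}: 37F10, 37F15, 37E10.
\end{abstract}
\maketitle

\section{Introduction}

A rational map of degree at least two is \emph{hyperbolic} when each of its
critical orbits converges to an attracting cycle. The following problem goes
back to Fatou.

\smallskip
\noindent HYPERBOLICITY CONJECTURE. \emph{In every degree, the hyperbolic maps
form a dense subset of the space of rational maps.}
\smallskip

Its analogue is known in several real families. The quadratic case is due to
Lyubich \cite{L} and Graczyk--\'Swi\c{a}tek \cite{GS}, and Smania \cite{Sm} has
recently treated $|x|^\ell+c$ for all $\ell>1$ by real methods. Kozlovski, Shen
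and van Strien handled real polynomials and smooth one-dimensional maps
\cite{KSS1,KSS2}. Rempe-Gillen and van Strien \cite{RvS} handled families of
real transcendental maps, using a rigidity theorem of Clark and van Strien
\cite[Theorem 1.1]{CS}. We need the following case of that theorem, in which
conjugacies are understood to preserve orientation.

\smallskip
\noindent{\bf Theorem A.} \emph{Consider two real analytic maps of the circle,
each with at least one critical point, with only quadratic critical points, and
without parabolic cycles. If they are topologically conjugate, then they are
quasisymmetrically conjugate.}
\smallskip

The \emph{Newton map} of a polynomial $p$ is $f_p(z)=z-p(z)/p'(z)$. Its degree
$d$ is the number of distinct roots of $p$, and these roots are attracting fixed
points. The union of their basins is the \emph{roots-basin}, and a critical
point outside it is \emph{free}. Quadratic Newton maps are hyperbolic, so we
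take $d\geq3$. We reprove the main theorem of Gao \cite{Gao}, allowing both
multiple roots and multiple critical points.

\begin{theorem}[main]\label{thm:main}
Let $f$ be a real Newton map of degree $d$ whose free critical points are real.
Then $f$ is a limit of hyperbolic real Newton maps of degree $d$ whose free
critical points are real.
\end{theorem}

The proof in \cite{Gao} combines three deep results: the rigidity of Newton maps
\cite{DS,RYZ}, the polynomial case of \cite[Theorem 1.1]{CS}, and the absence of
invariant line fields for real polynomials with real critical points
\cite{CvST}. It follows Newton graphs under perturbation, runs an induction on
critical relations, and ends with Aspenberg's results on Misiurewicz maps. We
use \cite[Theorem 1.1]{CS} for circle maps instead of polynomials, applying it
to $f$ itself on $\RR=\R\cup\{\infty\}$, and we invoke none of the other
ingredients.

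Here is the argument. If hyperbolicity is not dense, we find a manifold of some
dimension $e\geq1$ whose maps are all conjugate on $\RR$ to one map $f$. By
Theorem A they are quasi-conformal deformations of $f$ supported on its Julia
set. The set $Q$ of all real deformations of this kind is then an open ball of
dimension $e$. But $Q$ is also compact, mainly because roots cannot collide in
it. A collision would create a multiple root, which attracts an infinite
critical orbit, and $f$ has no critical orbit that could play this role.

This is Sullivan's open--closed argument for the quadratic family (see
\cite{MvS}), carried out with several parameters. Counting attracted critical
points and imposing critical relations follows \cite{KSS1,Gao}. The combination
of Theorem A with a pullback argument and with conformal invariants of the
basins follows \cite{RvS}. Perturbing in higher degree and then straightening is
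an idea used in \cite{Sh,KSS2}. Limits of Newton maps with colliding roots are
studied in \cite{NP}.

\smallskip
\noindent{\bf Organization.} Section \ref{sec:newton} introduces the maps we
work with. Section \ref{sec:rigidity} proves their rigidity and the compactness
of $Q$. Theorem \ref{thm:main} is deduced in Section \ref{sec:density}.

\section{Newton maps with weights}\label{sec:newton}

\subsection{Basic facts}
Besides the measurable Riemann mapping theorem and Sullivan's classification of
Fatou components, we use three classical results.
\begin{itemize}
\item[(F1)] An attracting or parabolic cycle attracts a critical orbit, which
can be chosen infinite if the multiplier is not zero. The boundary of a rotation
domain lies in the closure of the critical orbits \cite{Mil}.
\item[(F2)] If the Julia set is not $\CC$, then for almost every $z$ in it the
distance from $f^n(z)$ to the closure of the critical orbits tends to zero
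\cite[Theorem 3.9]{Mc}.
\item[(F3)] If the iterates of an arc under a non-constant real analytic circle
map are pairwise disjoint, then they converge to a cycle
\cite[Chapter IV, Theorem A]{MvS}.
\end{itemize}

Let $\Rat_d$ be the space of rational maps of degree $d$. Let
$\NNN\subset\Rat_d$ consist of the maps that fix $\infty$ and have $d$
attracting fixed points $a_1,\dots,a_d\in\C$. We still speak of roots,
roots-basin and free critical points. All $d+1$ fixed points of $f\in\NNN$ are
simple, so partial fractions give
\begin{equation}\label{eq:weights}
\frac1{z-f(z)}=\sum_{i=1}^d\frac{m_i}{z-a_i},\qquad
f'(a_i)=1-\frac1{m_i},\qquad \operatorname{Re}m_i>\frac12 .
\end{equation}
Conversely, for any $d\geq2$, distinct points $a_i$ and such \emph{weights}
$m_i$ define a map of degree $d$, for which $\infty$ is repelling. When the
weights are integers, it is the Newton map of $\prod(z-a_i)^{m_i}$.

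A map is \emph{real} if it commutes with complex conjugation. A \emph{real
homeomorphism} of $\CC$ must also preserve orientation, fix $\infty$ and
increase on $\R$. A real map in $\NNN$ is \emph{normalized} if $\sum a_i=0$ and
$\sum|a_i|^2=1$. This is achieved by conjugating with a unique real affine
homeomorphism.

\subsection{Restoring the degree and the weights}
The following standard surgery allows us to perturb outside the Newton family.

\begin{lemma}\label{lem:surgery}
Let $f\in\NNN$ be real, and let $D$ be the union of the disks of a sufficiently
small radius about its roots. Let $G_k$ be real rational maps, of any degrees,
that fix $\infty$ and converge to $f$ locally uniformly off the roots. Then for
large $k$ there are real maps $f_k\in\NNN$ with the weights of $f$, and real
homeomorphisms $\phi_k$, such that
\begin{enumerate}
\item $f_k\to f$ and $\phi_k\to\id$;
\item $f_k\circ\phi_k=\phi_k\circ G_k$ near $\CC\setminus D$, and $\phi_k(D)$
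lies in the roots-basin of $f_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a union $D'$ of smaller concentric disks with $f(\overline D)\subset D'$.
As $D$ is small, $f'\neq0$ on $\overline D\setminus D'$. Let $\chi$ be a
symmetric smooth cutoff function, supported in $D$ and equal to $1$ on $D'$. Put
$F_k=\chi f+(1-\chi)G_k$ on $D$ and $F_k=G_k$ elsewhere. For large $k$ this map
is real and quasi-regular, it sends $D$ into $D'$, and its Beltrami coefficient
tends uniformly to $0$. It is holomorphic off $D\setminus D'$, which each orbit
visits at most once. Pull back the standard conformal structure from $D'$ by the
iterates of $F_k$, and keep the standard structure elsewhere. Let $\phi_k$
integrate this invariant structure and fix $0,1,\infty$. Then
$f_k=\phi_k\circ F_k\circ\phi_k^{-1}$ satisfies (1) and (2). It has the weights
of $f$ because $\phi_k$ is conformal on $D'$.
\end{proof}

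\subsection{Admissible maps}
A point is \emph{attracted} if it lies in the basin of an attracting cycle.

\begin{definition}[admissible map]\label{def:admissible}
A real map $f\in\NNN$, with numbered critical points $c_1,\dots,c_{2d-2}$, is
\emph{admissible} if
\begin{enumerate}
\item the critical points are simple, the free ones are real, and there is no
parabolic cycle;
\item for some $s\geq1$ the points $c_1,\dots,c_s$ are not attracted, while the
other critical points are attracted and have infinite, pairwise disjoint orbits.
\end{enumerate}
\end{definition}

Convergence of admissible maps includes convergence of each $c_i$. By (2), no
cycle is superattracting. For each attracting cycle take a small closed disk
about one of its points, round in the Koenigs coordinate, together with its
images along the cycle. Make these choices symmetric, and call the union $T$ a
\emph{trap}. We write $\Crit$ for the set of critical points, and put
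\[
K=\overline{\{f^n(c_i):n\geq0,\ i\leq s\}}\cup\{\infty\},\qquad
S=(\Crit\cup T)\cap\RR,
\]
\[
P=K\cup T\cup\bigcup_{n\geq0}f^n(\Crit),\qquad A=P\cup\RR .
\]
The sets $P$ and $A$ are compact and forward invariant. Since $K\subset\RR$, the
set $A$ is just a circle together with finitely many disks and points.

\begin{lemma}\label{lem:dense}
Let $f$ be admissible.
\begin{enumerate}
\item Every point of the Fatou set is attracted.
\item A point of $\RR$ whose orbit is infinite and converges to a cycle is
attracted.
\item Every non-degenerate arc $I\subset\RR$ has an iterate that meets $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F1), a rotation domain would have its boundary in $\RR$, so it would
contain a half-plane. But both half-planes meet the roots-basin.

(2) The cycle has a real multiplier and is neither repelling nor parabolic.

(3) Suppose no iterate of $I$ contains a critical point. If $f^n(I)$ meets
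$f^{n+p}(I)$ for some $p\geq1$, then $\bigcup_{j\geq0}f^{n+jp}(I)$ is an arc,
since it misses $c_1$, and $f^p$ maps this arc monotonically into itself. So
each orbit starting in $I$ converges to a cycle. If the iterates are disjoint,
the same holds by (F3). Only countably many points have finite orbits, so by (2)
some point of $I$ enters $T$.
\end{proof}

\section{Rigidity of admissible maps}\label{sec:rigidity}

\begin{definition}[equivalence]
An \emph{equivalence} from an admissible map $f$ to an admissible map $g$ is a
real quasi-conformal homeomorphism that conjugates $f$ to $g$, respects the
numbering of the critical points, and is conformal on the Fatou set.
\end{definition}

\subsection{Existence and uniqueness of equivalences}
We recall Sullivan's pullback argument. Let $Z$ be $P$ or $A$. Let $H_0,H_1$ be
homeomorphisms of $\CC$, isotopic rel $Z$, with $g\circ H_1=H_0\circ f$ and
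$H_0$ quasi-conformal. Lifting the isotopy repeatedly gives maps $H_n$ with
\begin{equation}\label{eq:pullback}
g\circ H_{n+1}=H_n\circ f,\qquad H_{n+1}=H_n\ \text{ on }f^{-n}(Z),\qquad
\mu_{H_n}=(f^n)^*\mu_{H_0},
\end{equation}
where $\mu_H$ is the Beltrami form of $H$. By Lemma \ref{lem:dense}.(1), the
union of the sets $f^{-n}(Z)$ is dense. So the $H_n$ converge uniformly to a
quasi-conformal conjugacy, which depends only on the isotopy class of $H_0$ rel
$Z$.

\begin{proposition}\label{pro:rigidity}
Let $g_k$ and $f$ be admissible, with $g_k\to f$. Suppose there are real
embeddings $h_k:A\to\CC$ that conjugate $f$ to $g_k$, respect the numbering of
the critical points, are conformal on $T$, and tend uniformly to the identity.
Then $g_k$ is equivalent to $f$ for large $k$.
\end{proposition}

\begin{proof}
Write $g=g_k$ and $h=h_k$. Extend $h$ to a real homeomorphism $\psi_0$ of $\CC$
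close to the identity. It matches the critical values of the nearby maps $f$ and
$g$, so it has a lift $\psi_1$ close to the identity, with
$g\circ\psi_1=\psi_0\circ f$. As $h$ is a conjugacy close to the identity,
$\psi_1=h$ on $A$. The two components of $\CC\setminus A$ have finite
topological type, so the nearby maps $\psi_0$ and $\psi_1$ are isotopic rel $A$.

Theorem A gives a quasisymmetric conjugacy $h'$ from $f|_{\RR}$ to $g|_{\RR}$.
It fixes $\infty$, the only repelling fixed point, and it matches the turning
points in their order. Hence $h'=h$ on $K$. The rest of $P\cap\RR$ consists of
finitely many points and closed arcs. Change $h'$ on a compact subset of
$\RR\setminus K$, keeping it quasisymmetric, so that it is smooth near these
points and arcs and equals $h$ on them. An isotopy rel $P$ makes $\psi_0$ equal
to $h'$ on $\RR$. Its boundary values on the components of $\CC\setminus A$ now
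extend quasi-conformally to collars, so a further isotopy rel $A$ turns it into
a real quasi-conformal homeomorphism $H_0$.

Apply the pullback argument to $H_0$ with $Z=P$. Inductively each $H_{n+1}$ is
real, because it and its mirror image are lifts of $H_n$ that agree on $T$. The
limit equals $h$ on $P$. So it is conformal on $T$, and hence on the Fatou set.
\end{proof}

\begin{lemma}\label{lem:unique}
The only equivalence from an admissible map $f$ to itself is the identity.
\end{lemma}

\begin{proof}
Such an equivalence $H$ fixes the critical orbits pointwise. They accumulate at
the center of each disk of $T$, so $H=\id$ on $T$. For $y\in S$, the increasing
map $H|_\R$ permutes the finite set $f^{-n}(y)\cap\R$, and so fixes its points.
By Lemma \ref{lem:dense}.(3), $H=\id$ on $\RR$, and thus on $A$.

Therefore $H$ is isotopic rel $A$ to a diffeomorphism $H_0$ that is the identity
near $A$. The maps $H_n$ of \eqref{eq:pullback} converge to $H$. By (F2) and
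Lemma \ref{lem:dense}.(1), almost every orbit approaches $A$, so
$\mu_{H_n}\to0$ almost everywhere. Hence $H$ is conformal, and $H=\id$.
\end{proof}

\subsection{Compactness of equivalence classes}

\begin{proposition}\label{pro:compact}
For an admissible map $f$, the set $Q(f)$ of normalized maps equivalent to $f$
is compact.
\end{proposition}

\begin{proof}
Let $H_k$ be equivalences from $f$ to maps $f_k\in Q(f)$. They are increasing on
$\R$. On each Fatou component they are univalent and omit both $\infty$ and a
point of the closed unit disk (a root), so they form a normal family there.
Using also Helly's selection theorem, pass to a subsequence such that $H_k\to H$
pointwise on $\RR$ and locally uniformly on the Fatou set. The map
$H:\R\to[-\infty,+\infty]$ is non-decreasing, and on each Fatou component $H$ is
univalent or constant.

By the normalization, the points $b_i=H(a_i)$ are finite and not all equal. The
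weights of $f_k$ are those of $f$. So $f_k$ converges, locally uniformly off the
$b_i$, to the real map $g$ obtained by writing $b_i$ for $a_i$ in the sum in
\eqref{eq:weights}. Its degree is at least two.

\smallskip
\noindent{\bf Claim.} \emph{Let $x$ be an attracting or parabolic periodic point
of $g$ with non-zero multiplier. Then $x=H(y)$, where $y$ is an attracting
periodic point of $f$ near which $H$ is univalent.}
\smallskip

By (F1), some critical point $w$ of $g$ has an infinite orbit converging to the
cycle of $x$. This orbit avoids the fixed points $b_i$. Hence $w=H(c)$ for a
critical point $c$ of $f$, and $g^n(w)=H(f^n(c))$ for all $n$. If $c$ is not
real, it is attracted. If $c$ is real, then $x\in\R$, and $g^{2p}$ is increasing
near $x$, where $p$ is the period. So for a suitable $n$ the sequence
$(g^{n+2pj}(w))_{j\geq0}$ is strictly monotone. Then so is
$(f^{n+2pj}(c))_{j\geq0}$, and $c$ is attracted by Lemma \ref{lem:dense}.(2). In
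both cases $x=H(y)$ for a point $y$ of the cycle that attracts $c$. Since the
orbit of $w$ is infinite, $H$ is not constant near $y$. This proves the claim.

It follows that the $H_k$-image of the Fatou component of $y$ contains a fixed
neighborhood of $x$ for large $k$. That component contains only one periodic
point, so $y$ is the only attracting periodic point of $f$ with $H(y)=x$.

\smallskip
\emph{The roots do not collide.} If $b_i=b_j$ with $i\neq j$, then the weight of
this root of $g$ has real part greater than $1$. Its multiplier is therefore not
zero, which contradicts the uniqueness just noted. Hence $g\in\NNN$, the
convergence $f_k\to g$ is uniform, and $g\circ H=H\circ f$.

By the claim, $g$ has no parabolic cycle. If $y$ is any attracting periodic
point of $f$, then $H(y)$ is attracting with non-zero multiplier, because the
$H_k$ preserve the multiplier of $y$. So $H$ is univalent near $y$. Therefore
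$H$ is constant on no Fatou component, and by Hurwitz's theorem it is injective
on the Fatou set.

\smallskip
\emph{The map $H$ is injective on $\RR$.} Otherwise it is constant on a
non-degenerate arc $I$, and hence on every $f^n(I)$. These arcs then lie in the
Julia set, and by Lemma \ref{lem:dense}.(3) infinitely many of them contain a
critical point. Two of them contain the same critical point $c$, so $H(c)$ is a
periodic critical point of $g$. Then $H_k(c)$ is attracted under $f_k$ for large
$k$, although $c$ lies in the Julia set. This is absurd.

The points $H(c_1),\dots,H(c_s)$ are thus distinct. They are not attracted under
$g$, since being attracted is an open condition. So $g$ is admissible, with
critical points $H(c_i)$ and trap $H(T)$.

\smallskip
\emph{The map $H$ is a homeomorphism of $\RR$.} Suppose $x\in\RR$ and
$g^n(x)=H(y)$ with $y\in S$ and $n$ minimal. Then $x$ is not critical for $g^n$,
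so there are points $x_k\to x$ in $\RR$ with $f_k^n(x_k)=H_k(y)$. The points
$H_k^{-1}(x_k)$ lie in the finite set $f^{-n}(y)$, whence $x\in H(\RR)$. By Lemma
\ref{lem:dense}.(3) for $g$, the monotone injection $H|_{\RR}$ has dense image.
So it is a homeomorphism, and $H_k\to H$ uniformly on $\RR$.

\smallskip
Proposition \ref{pro:rigidity} now applies to $f_k\to g$ and the maps
$H_k\circ H^{-1}$ on $H(A)$. It shows that $g$ is equivalent to $f_k$ for large
$k$. Hence $g\in Q(f)$.
\end{proof}

\section{Density of hyperbolicity}\label{sec:density}

\subsection{Perturbation of admissible maps}
Let $f$ be admissible and normalized, and let $c_i(g)$ be the continuation of
$c_i$ to maps $g\in\Rat_d$ near $f$. Call $c_i$ \emph{precritical} if
$f^{n}(c_i)$ is critical for some $n\geq1$. This forces $i\leq s$. Let $n_i$ be
the least such $n$, and write $f^{n_i}(c_i)=c_{j(i)}$. The number $r$ of
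precritical points is less than $s$, for otherwise some critical point would be
periodic. Consider the $r$ equations
\begin{equation}\label{eq:relations}
g^{n_i}(c_i(g))=c_{j(i)}(g)\qquad(c_i\text{ precritical}).
\end{equation}

If an attracting cycle of $f$ attracts $l$ critical points, fix an iterate of
each of them near one point of the cycle. For $g$ near $f$, record the
multiplier of the continued cycle and the $l-1$ ratios of the Koenigs
coordinates of these iterates. Taking all cycles together gives a holomorphic
map $\Lambda$ with $2d-2-s$ components. The equation $\Lambda(g)=\Lambda(f)$
says that there is a conformal conjugacy $\phi_g$ from $f$ to $g$ on $T$, close
to the identity, that matches the critical orbits. This conjugacy is unique. It
depends continuously on $g$, and it is real if $g$ is real.

Let $W(f)$ be the set of normalized real maps $g\in\NNN$ near $f$ that satisfy
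\eqref{eq:relations} and $\Lambda(g)=\Lambda(f)$. Equivalences preserve these
equations, so $W(f)$ contains a neighborhood of $f$ in $Q(f)$.

\begin{lemma}\label{lem:manifold}
Near $f$, the set $W(f)$ is a manifold of real dimension $s-r\geq1$.
\end{lemma}

Transversality of critical relations is known in much greater generality
\cite{LSS}. An attracting basin makes a short direct proof possible.

\begin{proof}
We first show that the equations \eqref{eq:relations} have independent
differentials. Use a coordinate in which the finitely many points involved are
finite. Let $\Delta$ be a small closed disk in the roots-basin that avoids the
critical orbits and that no orbit visits twice. By interpolation and a cutoff in
$\Delta$, there is a smooth section $u$ of $f^*T\CC$, holomorphic off $\Delta$,
such that
\begin{itemize}
\item at the critical points $u'=0$, and $u$ takes arbitrary prescribed values;
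\item $u(f^n(c_i))=0$ for precritical $c_i$ and $0<n<n_i$.
\end{itemize}
Put $\nu=\bar\partial u/f'$ and $\mu=\sum_{n\geq0}(f^n)^*\nu$. The terms have
disjoint supports, so $\mu$ is bounded, and $\mu-f^*\mu=\nu$. Let $\alpha$ be a
vector field with $\bar\partial\alpha=\mu$. It has modulus of continuity
$O(\delta\log(1/\delta))$. Then
\[
\dot f=u+\alpha\circ f-f'\alpha
\]
satisfies $\bar\partial\dot f=0$, so it is a tangent vector to $\Rat_d$ at $f$.
In this direction a critical point $c$ moves with velocity
$-\dot f'(c)/f''(c)=\alpha(c)$. By induction, for $1\leq n\leq n_i$ the point
$g^n(c_i(g))$ moves with velocity
$\alpha(f^n(c_i))+(f^{n-1})'(f(c_i))\,u(c_i)$. So the difference of the two
sides of \eqref{eq:relations} has derivative $(f^{n_i-1})'(f(c_i))\,u(c_i)$, and
these $r$ numbers are arbitrary.

Next, the quotient torus of each attracting cycle carries distinct marked points
given by the critical orbits. The components of $\Lambda$ are local coordinates
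on the Teichm\"uller spaces of these marked tori. Every tangent vector to these
spaces is given by a Beltrami form on the tori, which lifts to an $f$-invariant
form (compare \cite{McS}). The resulting quasi-conformal deformation of $f$
preserves \eqref{eq:relations}. Thus $\Lambda$ is a submersion on the manifold
defined by \eqref{eq:relations}.

All the equations together therefore define a complex submanifold of $\Rat_d$ of
dimension $(2d+1)-r-(2d-2-s)=s-r+3$. It is invariant under complex conjugation,
so its real points form a real manifold of the same dimension. That manifold is
locally invariant under real M\"obius conjugacy. The three conditions
$g(\infty)=\infty$, $\sum a_i=0$ and $\sum|a_i|^2=1$ are transverse to the
orbits of this action, and they cut out $W(f)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Let $\XXX$ be the set of real maps in $\NNN$ whose free critical points are real
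and simple. It is open among the real maps in $\NNN$.

\begin{proposition}\label{pro:density}
Hyperbolic maps are dense in $\XXX$.
\end{proposition}

\begin{proof}
Suppose a non-empty open set $U\subset\XXX$ contains no hyperbolic map.

\smallskip
\emph{Step 1: the choice of $f$.} The number $\tau(g)$ of attracted critical
points, counted with multiplicity, is lower semi-continuous. Shrinking $U$, we
may assume that it is constant, equal to $2d-2-s$ with $s\geq1$.

No $g\in U$ has a parabolic cycle $C$. Indeed, $C$ would attract a free critical
point, and so would be real. Take a real rational function $v$ whose only poles
in $\CC$ are roots of $g$, with $v=0$ and $v'=1$ on $C$. Then $C$ is attracting
for $G_k=g\circ(\id-v/k)$. Lemma \ref{lem:surgery} gives maps in $U$ that have an
attracting cycle besides the continuations of those of $g$. By (F1) they have
larger $\tau$, which is impossible.

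The maps with a multiple critical point, or with a non-trivial relation
$g^n(c)=g^m(c')$ between critical points, lie in countably many proper algebraic
subsets of $\Rat_d$. So $U$ contains an admissible map. Admissibility is open in
$U$, as one sees in Koenigs coordinates, so we may assume that all maps in $U$
are admissible. Choose $f\in U$ with the largest number $r$ of precritical
points. After an affine change of coordinate $f$ is normalized. Put
$e=s-r\geq1$ and $Q=Q(f)$.

\smallskip
\emph{Step 2: $Q$ contains a neighborhood of $f$ in $W(f)$.} Let
$W\subset W(f)\cap U$ be a small ball about $f$. Each $y\in\Crit\cup T$ has a
continuation $y(g)$ over $W$, namely $c_i(g)$ or $\phi_g(y)$. An equation
\begin{equation}\label{eq:persist}
g^n(y(g))=y'(g),\qquad y,y'\in\Crit\cup T,
\end{equation}
holds either for all $g\in W$ or for none. If $y$ is attracted, this follows
from $\Lambda(g)=\Lambda(f)$. If $y$ is not attracted, then neither is $y(g)$.
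In that case the assertion follows from \eqref{eq:relations} and the maximality
of $r$, which forbids new precritical points.

Consequently, for $y\in S$, the solutions $x$ of $g^n(x)=y(g)$ keep their
multiplicities as $g$ ranges over $W$. So the solutions in $\RR$ move
continuously and stay in $\RR$, and no others join them. If two of them, perhaps
for different $n$ and $y$, meet at one parameter, then by \eqref{eq:persist} they
solve a common equation throughout $W$, and so they always coincide. We obtain
an order-preserving bijection between the real iterated preimages of $S$ under
$f$ and those of its continuation under $g$. Both sets are dense by Lemma
\ref{lem:dense}.(3), so the bijection extends to a conjugacy $h_g$ on $\RR$.

As $g\to f$, the monotone maps $h_g$ tend to the identity on a dense set, and
hence uniformly. Extend $h_g$ to $A$, by $\phi_g$ on $T$ and by continuation on
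the remaining finite set. Proposition \ref{pro:rigidity} shows that $g\in Q$
whenever $g\in W$ is close to $f$.

\smallskip
\emph{Step 3: $Q$ is an open ball.} Let $E$ be the real Banach space of bounded,
symmetric, $f$-invariant Beltrami forms that vanish on the Fatou set, and let
$B$ be its open unit ball. For $\mu\in B$, let $H_\mu$ be the real homeomorphism
with Beltrami form $\mu$ for which $\Phi(\mu)=H_\mu\circ f\circ H_\mu^{-1}$ is
normalized. The map $\Phi:B\to Q$ is continuous and onto. It is injective by
Lemma \ref{lem:unique}.

Every $g\in Q$ has the same $s$ and $r$ as $f$. So near $g$ the set $Q$ lies in
the manifold $W(g)$, which has dimension $e$ by Lemma \ref{lem:manifold}.
Invariance of domain gives $\dim E\leq e$. Thus $Q$ is a countable union of
embedded closed balls of dimension $\dim E$. By Step 2 and Baire's theorem, one
of them contains an open subset of $W(f)$, whence $\dim E=e$. By invariance of
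domain again, $\Phi$ is open, and so it is a homeomorphism.

Hence $Q$ is an open ball of dimension $e\geq1$. This contradicts Proposition
\ref{pro:compact}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Let $f$ be as in the theorem. We first show that it lies in the closure of
$\XXX$. Near a multiple free critical point, $f$ has the form $z^\ell$ in real
conformal coordinates on the source and the target. Replace it there by
$z^\ell+\chi(z)(q(z)-z^\ell)$. Here $\chi$ is a symmetric cutoff function equal
to $1$ near $0$, and $q$ is a real polynomial of degree $\ell$, close to
$z^\ell$, with $\ell-1$ distinct real critical points. Doing this at each such
point gives a real quasi-regular map $F$ with small Beltrami coefficient. So
$F\circ\phi^{-1}$ is rational for a real homeomorphism $\phi$ close to the
identity. This rational map is close to $f$. It belongs to $\XXX$, because
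critical points in the roots-basin stay there under perturbation.

By Proposition \ref{pro:density}, there are hyperbolic maps $G_k\in\XXX$ with
$G_k\to f$. Let $D$, $f_k$ and $\phi_k$ be given by Lemma \ref{lem:surgery}. The
maps $f_k$ converge to $f$ and have its weights, so they are real Newton maps of
degree $d$. A free critical point of $f_k$ has the form $\phi_k(c)$, where $c$
is a critical point of $G_k$ whose orbit avoids $D$. For large $k$ the roots of
$G_k$ lie in $D$. So $c$ is free, hence real, and it is attracted to a cycle
outside $D$. Therefore $\phi_k(c)$ is real and is attracted under $f_k$. Thus
$f_k$ is hyperbolic and its free critical points are real.
\end{proof}

\end{document}
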